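# A short martingale proof of the Giné–Sang theorem on variable bandwidth density estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giné and Sang proved that McKay's variable bandwidth estimator attains the sup-norm rate $((\log n)/n)^{4/(8+d)}$ for densities on $\mathbb R^d$ with four bounded derivatives, on bounded sets where the density or its pilot estimate exceeds the clipping level. We give a short, self-contained proof. It uses no empirical process theory and no $U$-statistics, and it allows a whole range of pilot bandwidths. The same argument proves their sixth-order theorem.

## 1. The theorem and its history

Let $X_1,X_2,\dots$ be i.i.d. with density $f$ on $\mathbb R^d$. Write $K_\delta(u)=\delta^{-d}K(u/\delta)$. Let $\|\varphi\|_{C^k}$ be the largest sup norm of a partial derivative of $\varphi$ of order $0,\dots,k$, and let $\mathcal P_{C,k}$ be the set of $C^k$ densities with $\|f\|_{C^k}\le C$. We assume throughout:

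**(K)** $K$ is an even probability density, vanishes for $|u|\ge R$, and is twice differentiable with bounded derivatives.

**(A)** $\alpha:[0,\infty)\to[c,\infty)$ is $C^4$, and $\alpha(y)=\sqrt y$ for $y\ge y_0$. Here $c,y_0>0$.

The pilot estimator and McKay's estimator, computed from the same sample, are
$$
g(x)=\frac1n\sum_{j=1}^nK_b(x-X_j),\qquad 
\hat f(t)=\frac1n\sum_{j=1}^nK_{h/\alpha(g(X_j))}(t-X_j).
$$

**Theorem 1.** *Let $h=((\log n)/n)^{1/(8+d)}$, and let $b=b_n$ satisfy $(nh^4)^{-1/d}\le b\le h$ for large $n$. Fix $C,\rho<\infty$ and $r>y_0$. There are $A$ and $n_0$ such that, for all $n\ge n_0$ and $f\in\mathcal P_{C,4}$,*
$$
P_f\Big\{\sup_{t\in S}|\hat f(t)-f(t)|>Ah^4\Big\}\le n^{-2},
\qquad S=\{t:\ |t|\le\rho,\ \max(f(t),g(t))>r\}.
$$

This contains the main theorem of Giné and Sang [5, Theorem 1]:

- Their radial kernels satisfy (K).
- Their function $\alpha(y)=c\,p^{1/2}(y/c^2)$ satisfies (A) with $y_0=t_0c^2$.
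- Their pilot bandwidth $b=((\log n)/n)^{1/(4+d)}$ satisfies $b\le h$ and $nb^dh^4=(h/b)^4\log n\ge1$.
- Their deterministic region and their data-dependent region are each contained in a set $S$. Take $\rho=1/r$, with level $r$ for the first and $2r$ for the second.

Summing the bound over $n$ gives their uniform almost sure statement:
$$
\lim_{k\to\infty}\ \sup_{f\in\mathcal P_{C,4}}P_f\Big\{\sup_{n\ge k}\Big(\frac n{\log n}\Big)^{4/(8+d)}\sup_S|\hat f-f|>A\Big\}=0 .
$$

### Previous work

The square root law is due to Abramson [1] and its smooth clipping to McKay [11]. The bias of the *ideal* estimator, in which $f$ replaces $g$, was computed in [6, 9, 11]. Hall and Marron [8] and Hall, Hu and Marron [7] obtained pointwise rates for plug-in estimators by linearizing about the ideal one. Giné and Sang made this method uniform, first for a related estimator on $\mathbb R$ [4] and then for $\hat f$ [5]. Nakarmi and Sang [12] used the decomposition and estimates of [5] to obtain the pointwise bias of $\hat f$ and a central limit theorem.

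The only earlier proof of the uniform rate for $\hat f$ that I know is the one in [5]. After treating the ideal estimator, it splits the linearized difference into several remainders, a pilot bias term and a $U$-process, and then applies the Hoeffding decomposition. The pieces are bounded using entropy estimates for Vapnik–Chervonenkis classes, repeated applications of Talagrand's inequality, and Major's inequality for canonical $U$-processes.

### What is new

The proof below needs neither that decomposition nor those tools. It rests on two observations.

1. **The plug-in estimator can be concentrated in one piece.** The total effect of $X_i$ on the bandwidths of the other observations is controlled by the pilot at $X_i$. While the pilot is bounded, $X_i$ therefore has the same order of influence as in an ordinary kernel estimator. One martingale handles all the dependence.

2. **It is better to centre the pilot at its mean $m=K_b*f$ than at $f$.** The smoothing bias and the pilot bias then come out of a single expansion, in which the $h^2$ term involves only second derivatives of $f/m$.

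The proof also gives the range of $b$ in Theorem 1, which includes $b=h$, and does not need radial symmetry.

The ingredients are classical, and we prove them in the form needed. Lemma 2 is Bernstein's inequality for martingales (see Freedman [3]). Bounding martingale increments by the influence of one observation is the method of bounded differences [10], applied to kernel estimators by Devroye [2]. Restricting the increments to a good event is also a standard device (see Warnke [13]). The coefficients in Lemma 4 are those of [6, 9, 11], and we obtain them from the usual proof of Lagrange's inversion formula [14, §7.32].

Sections 2–5 are the complete proof of Theorem 1. Section 6 treats the second theorem of [5].

## 2. One inequality

Throughout, $n$ is large and $f\le C$. Constants, and the meaning of "large", never depend on $f$ or on the point under consideration. Write $E_i=E(\,\cdot\mid X_1,\dots,X_i)$.

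A statement holds *with high probability* (whp) if, for every $q$, it fails with probability at most $n^{-q}$ for large $n$. Its $O$-constants may depend on $q$. By the union bound, polynomially many such statements with common constants hold simultaneously whp. In particular:

**Net argument.** Let $U$ be a random function on a fixed ball, with a deterministic Lipschitz constant $O(n^2)$, and let $a_n\ge1/n$. If $U(t)=O(a_n)$ whp for each $t$, then $\sup_t|U(t)|=O(a_n)$ whp. To see this, use an $n^{-3}$-net with $O(n^{3d})$ points.

**Lemma 2.** *Let $n\delta^d\ge\log n$, and let $B$ be a deterministic ball of radius $O(\delta)$. Suppose $W_i$ is a function of $X_1,\dots,X_i$ with $|W_i|\le A(n\delta^d)^{-1}\mathbf 1_B(X_i)$ for a constant $A$. Then, whp,*
$$
\sum_{i=1}^n(W_i-E_{i-1}W_i)=O\Big(\sqrt{\frac{\log n}{n\delta^d}}\Big).
$$

*Proof.* Put $Y_i=n\delta^d(W_i-E_{i-1}W_i)/(2A)$ and $\lambda=\sqrt{\log n/(n\delta^d)}\le1$. Then $|Y_i|\le1$, $E_{i-1}Y_i=0$ and $E_{i-1}Y_i^2\le P(X_i\in B)\le M\delta^d$ for a constant $M$. Since $e^u\le1+u+u^2$ for $|u|\le1$,
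$$
E_{i-1}e^{\pm\lambda Y_i}\le e^{\lambda^2M\delta^d},\qquad\text{and hence}\qquad Ee^{\pm\lambda\sum Y_i}\le n^M .
$$
By Markov's inequality, $\lambda|\sum Y_i|\le(M+q+1)\log n$ except with probability at most $2n^{-q-1}$. This bound is the same as $|\sum(W_i-E_{i-1}W_i)|\le2A(M+q+1)\lambda$. ∎

## 3. The estimator is close to a deterministic integral

Put $m=Eg=K_b*f$, so that $0\le m\le C$. For a positive function $\sigma$, let
$$
I_\sigma(t)=\int f(x)\,K_{h\sigma(x)}(t-x)\,dx .
$$
For use in Section 6, we allow an extra bandwidth factor $\omega:\mathbb R^d\to[\frac12,2]$. It is measurable and deterministic, and may depend on $n$ and $f$. Set
$$
\hat f_\omega(t)=\frac1n\sum_{j=1}^nK_{h\omega(X_j)/\alpha(g(X_j))}(t-X_j).
$$
Theorem 1 needs only $\omega\equiv1$. The next result uses no smoothness of $f$.

**Proposition 3.** *Suppose $b\le h\to0$ and $nb^d/\log n\to\infty$. Let $\sigma=\omega/\alpha(m)$. Then, whp,*
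$$
\sup_{|x|\le\rho+1}|g(x)-m(x)|=O\Big(\sqrt{\frac{\log n}{nb^d}}\Big),\tag{1}
$$
$$
\sup_{|t|\le\rho}|\hat f_\omega(t)-I_\sigma(t)|=O\Big(\sqrt{\frac{\log n}{nh^d}}+\frac1{nb^d}\Big).\tag{2}
$$

*Proof.* For (1), apply Lemma 2 with $\delta=b$ and $W_i=K_b(x-X_i)/n$. The net argument applies because $g-m$ has Lipschitz constant $O(b^{-d-1})=O(n^2)$. It follows that the event
$$
\Omega=\{g(x)\le C+1\text{ for all }|x|\le\rho+1\}
$$
holds whp. We prove (2) in three steps.

**Step 1: a bounded summand.** Fix a $C^2$ function $\bar\alpha\ge c$ that equals $\alpha$ on $[0,C+1]$ and is constant on $[C+2,\infty)$. For $|t|\le\rho$ and $y\ge0$, put
$$
F_t(x,y)=K_{h\omega(x)/\bar\alpha(y)}(t-x),\qquad Z(t)=\frac1n\sum_{j=1}^nF_t(X_j,g(X_j)).
$$
With $u=(t-x)/(h\omega(x))$, we have $F_t(x,y)=(h\omega(x))^{-d}\bar\alpha(y)^dK(\bar\alpha(y)u)$. This vanishes for all $y$ unless $|u|\le R/c$. Hence, for a constant $A$,
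$$
|\partial_y^kF_t(x,y)|\le Ah^{-d}\,\mathbf 1\{|x-t|\le2Rh/c\},\qquad k=0,1,2.\tag{3}
$$
Only observations within $2Rh/c\le1$ of $t$ contribute to $Z(t)$ or to $\hat f_\omega(t)$. So on $\Omega$ we have $Z(t)=\hat f_\omega(t)$ for all $|t|\le\rho$, and it suffices to prove (2) for $Z$.

**Step 2: the fluctuation.** Fix $t$ and write $Z=Z(t)$. Let $B$ be the closed ball about $t$ of radius $(2R/c+R)h\le1$. Delete $X_i$ from both the sum and the pilot:
$$
Z_i=\frac1n\sum_{j\ne i}F_t\Big(X_j,\ g(X_j)-\frac1nK_b(X_j-X_i)\Big).
$$
The deletion changes the $j$th summand only if $|X_j-t|\le2Rh/c$ and $|X_j-X_i|\le Rb$. These conditions force $X_i\in B$. By (3) with $k=0,1$, and because $K$ is even,
$$
|Z-Z_i|\le\frac{A}{nh^d}\,\mathbf 1_B(X_i)\Big(1+\frac1n\sum_{j\ne i}K_b(X_i-X_j)\Big).\tag{4}
$$
Define
$$
\chi_i=\mathbf 1\Big\{\sup_{x\in B}\frac1n\sum_{j<i}K_b(x-X_j)\le C+1\Big\},\qquad W_i=\chi_i\,E_i(Z-Z_i).
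$$
Apply $E_i$ to (4). When $\chi_i=1$ and $X_i\in B$, the terms with $j<i$ contribute at most $C+1$ to the bracket. The terms with $j>i$ contribute at most $C$, since $E_iK_b(X_i-X_j)=m(X_i)$. Therefore
$$
|W_i|\le A(2C+2)(nh^d)^{-1}\mathbf 1_B(X_i).
$$
Now $\chi_i$ depends only on $X_1,\dots,X_{i-1}$. Also $E_iZ_i=E_{i-1}Z_i$, because $Z_i$ does not involve $X_i$. Hence
$$
W_i-E_{i-1}W_i=\chi_i\,(E_iZ-E_{i-1}Z).
$$
Since $K\ge0$, every $\chi_i$ equals $1$ on $\Omega$, and there these differences sum to $Z-EZ$. Lemma 2 with $\delta=h$ gives
$$
Z(t)-EZ(t)=O\Big(\sqrt{\frac{\log n}{nh^d}}\Big)\quad\text{whp}.\tag{5}
$$
As $|\nabla_tF_t|=O(h^{-d-1})=O(n^2)$, the net argument makes (5) uniform in $|t|\le\rho$.

**Step 3: the mean.** By symmetry, and conditioning on $X_1=x$,
$$
EZ(t)=\int f(x)\,EF_t(x,V_x)\,dx,\qquad V_x=\frac1nK_b(0)+\frac1n\sum_{j=2}^nK_b(x-X_j).
$$
Here
$$
EV_x-m(x)=\frac{K_b(0)-m(x)}n,\qquad \operatorname{Var}V_x\le\frac{C\|K\|_\infty}{nb^d}.
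$$
So $E(V_x-m(x))$ and $E(V_x-m(x))^2$ are both $O(1/(nb^d))$. Taylor's formula in $y$ about $m(x)$, together with (3), gives
$$
|EF_t(x,V_x)-F_t(x,m(x))|\le O\Big(\frac1{nb^d}\Big)\,h^{-d}\,\mathbf 1\{|x-t|\le2Rh/c\}.
$$
Integrate against $f$ and use $\bar\alpha(m)=\alpha(m)$. This yields $EZ(t)=I_\sigma(t)+O(1/(nb^d))$, which with (5) proves (2). ∎

## 4. Expansion of the integral

**Lemma 4.** *Let $\ell\ge2$, and let $f,\sigma\in C^\ell$ satisfy $\sigma>0$ and $\|f\|_{C^\ell},\|\sigma\|_{C^\ell}\le M$. Then, as $h\to0$,*
$$
I_\sigma(t)=\sum_{k=0}^{\ell-1}\frac{h^k}{k!}\int K(z)\,(z\cdot\nabla)^k(f\sigma^k)(t)\,dz+O(h^\ell),
$$
*uniformly in $t$, $f$ and $\sigma$. The terms with odd $k$ vanish.*

*Proof.* Translate so that $t=0$. We substitute $z=x/(h\sigma(x))$. For $|z|<R$, put $\varphi(s)=f(sz)$ and $\psi(s)=\sigma(sz)$.

For small $h$ we have $h|\psi'|\le\frac12$, so the equation $s=h\psi(s)$ has exactly one real solution $s$, and $s=O(h)$. Thus $x=sz$ is the only point sent to $z$. The Jacobian matrix $\partial z/\partial x$ is $(h\sigma)^{-1}(\mathrm{Id}-hz\,\nabla\sigma^{\mathsf T})$, with determinant $(h\sigma)^{-d}(1-h\psi'(s))>0$. Since $K$ is even,
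$$
I_\sigma(0)=\int K(z)\,\frac{\varphi(s)}{1-h\psi'(s)}\,dz.\tag{6}
$$

Let $\varphi_0,\psi_0$ be the Taylor polynomials of $\varphi,\psi$ at $0$ of degree $\ell-1$. Their coefficients are uniformly bounded. For small $h$, both $h|\psi_0|$ and $h|\psi_0'|$ are therefore at most $\frac12$ on the closed complex unit disc. By Rouché's theorem, $w-h\psi_0(w)$ has exactly one zero $s_0$ in that disc. Moreover,
$$
|s-s_0|=h|\psi(s)-\psi_0(s_0)|\le O(h^{\ell+1})+\tfrac12|s-s_0|,
$$
so $s-s_0=O(h^{\ell+1})$. It follows that $\varphi(s)=\varphi_0(s_0)+O(h^\ell)$ and $h\psi'(s)=h\psi_0'(s_0)+O(h^\ell)$.

Up to $O(h^\ell)$, the fraction in (6) is thus
$$
\frac{\varphi_0(s_0)}{1-h\psi_0'(s_0)}
=\frac1{2\pi \mathrm i}\oint_{|w|=1}\frac{\varphi_0(w)\,dw}{w-h\psi_0(w)}
=\sum_{k\ge0}\frac{h^k}{2\pi \mathrm i}\oint_{|w|=1}\frac{\varphi_0(w)\psi_0(w)^k}{w^{k+1}}\,dw .
$$
The tail $k\ge\ell$ of this geometric expansion is $O(h^\ell)$. For $k<\ell$, Cauchy's formula shows that the $k$th term equals
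$$
\frac{h^k}{k!}(\varphi\psi^k)^{(k)}(0)=\frac{h^k}{k!}(z\cdot\nabla)^k(f\sigma^k)(0).
$$
Insert this in (6). The odd terms integrate to zero because $K$ is even. ∎

## 5. Proof of Theorem 1

We have $\sqrt{\log n/(nh^d)}=h^4$ and $1/(nb^d)\le h^4$. In particular, $nb^d/\log n\to\infty$. Take $\omega\equiv1$ and $\sigma=1/\alpha(m)$. Since $\|m\|_{C^4}\le C$, we have $\|\sigma\|_{C^4}=O(1)$. Proposition 3 and Lemma 4 with $\ell=4$ give, whp and uniformly in $|t|\le\rho$,
$$
\hat f(t)=f(t)+\frac{h^2}2\int K(z)\,(z\cdot\nabla)^2(f\sigma^2)(t)\,dz+O(h^4).\tag{7}
$$

Because $K$ is even, Taylor's formula applied to $f$ and its derivatives of order at most two gives $\|m-f\|_{C^2}=O(b^2)$. Together with (1) and $r>y_0$, this shows that whp
$$
f(t)>y_0\quad\text{and}\quad m(t)>y_0\qquad\text{for all }t\in S.\tag{8}
$$
In a neighbourhood of such a point $t$,
$$
f\sigma^2=\frac fm=1+\frac{f-m}m .
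$$
The second derivatives of $f\sigma^2$ at $t$ are therefore $O(b^2)$. The middle term of (7) is $O(h^2b^2)=O(h^4)$, so $\sup_S|\hat f-f|=O(h^4)$ whp. Taking $q=2$ proves the theorem. ∎

## 6. The sixth-order estimator

The same two results give [5, Theorem 2], which concerns a version of the estimator of Jones, McKay and Hu [9].

Let $d=1$ and $\alpha\in C^6$. Let $G\in C^2$ have compact support, integral $1$, and vanishing moments of orders $1,2,3$. With $\varepsilon=(\log n)/n$, set
$$
h=\varepsilon^{1/13},\qquad b=b_0=\varepsilon^{1/5},\qquad b_1=\varepsilon^{1/11},\qquad b_2=h.
$$
Put $g_0=g$, and $g_k(x)=n^{-1}\sum_j(G_{b_k})^{(k)}(x-X_j)$ for $k=1,2$. Let $\tau_k=\int u^kK(u)\,du$ and $\kappa=\tau_4/(24\tau_2)$. Define
$$
\hat\beta=\kappa\,\frac{g_0g_2-2g_1^2}{\alpha(g_0)^6},\qquad
\hat\gamma=\frac{\alpha(g_0)}{1+h^2\hat\beta},\qquad
\tilde f(t)=\frac1{nh}\sum_{j=1}^n\hat\gamma(X_j)K\Big(\frac{t-X_j}h\hat\gamma(X_j)\Big).
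$$

**Theorem 5.** *The conclusion of Theorem 1 holds with $\tilde f$, $\mathcal P_{C,6}$ and $h^6=\varepsilon^{6/13}$ in place of $\hat f$, $\mathcal P_{C,4}$ and $h^4$.*

*Proof.* We first replace $\hat\beta$ by a deterministic function. It is evaluated only at the observations. Condition on $X_i$, and apply Lemma 2 with $\delta=b_k$ to the other $n-1$ terms of $b_k^kg_k(X_i)$. The $i$th term and its centring are $O(1/(nb_k))$, which is smaller than the bound of the lemma. The bias of $g_k$ as an estimator of $f^{(k)}$ is $O(b^2)$ for $k=0$ and $O(b_k^4)$ for $k=1,2$, so it is always $O(h^4)$. A union bound over $i$ gives, whp,
$$
\max_i|g_k(X_i)-f^{(k)}(X_i)|=O\big(b_k^{-k}\sqrt{\varepsilon/b_k}+h^4\big)=O(h^4),\qquad k=0,1,2.
$$
Hence $\max_i|\hat\beta(X_i)-\beta(X_i)|=O(h^4)$ whp, where
$$
\beta=\kappa\,\frac{ff''-2(f')^2}{\alpha(f)^6},\qquad\|\beta\|_{C^4}=O(1).
$$

To gain two derivatives, put $\bar\beta=G_h*\beta$. Taylor's formula and differentiation of the convolution give
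$$
\|\bar\beta-\beta\|_\infty=O(h^4),\quad\|\bar\beta''-\beta''\|_\infty=O(h^2),\quad
\|\bar\beta\|_{C^4}=O(1),\quad\|\bar\beta\|_{C^6}=O(h^{-2}).\tag{9}
$$
Let $\omega=1+h^2\bar\beta$. Whp, for every $i$, the numbers $1+h^2\hat\beta(X_i)$ and $\omega(X_i)$ lie in $[\frac12,2]$ and differ by $O(h^6)$. When this and $\Omega$ hold, we have for all $|t|\le\rho$, with $B$ as in Step 2,
$$
|\tilde f(t)-\hat f_\omega(t)|\le O(h^5)\,\frac{\#\{j:|X_j-t|\le2Rh/c\}}n\le O(h^5)\int_Bg=O(h^6).
$$
The second inequality holds because $K_b(\cdot-X_j)$ is supported in $B$ for every index counted.

Now $\sqrt{\varepsilon/h}=h^6$ and $1/(nb)\le h^6$. By (9), $\sigma=\omega/\alpha(m)$ satisfies $\|\sigma\|_{C^6}=O(1)$. Proposition 3 and Lemma 4 with $\ell=6$ give, whp and uniformly in $|t|\le\rho$,
$$
\tilde f=f+\frac{\tau_2h^2}2(f\sigma^2)''+\frac{\tau_4h^4}{24}(f\sigma^4)^{(4)}+O(h^6).\tag{10}
$$
As before, (8) holds whp, and now $\|m-f\|_{C^4}=O(b^2)=O(h^4)$. At points of $S$, (9) therefore gives
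$$
(f\sigma^2)''=\Big(\frac{\omega^2f}m\Big)''=2h^2\beta''+O(h^4),\qquad
(f\sigma^4)^{(4)}=\Big(\frac{\omega^4f}{m^2}\Big)^{(4)}=\Big(\frac1f\Big)^{(4)}+O(h^2).
$$
Where $f>y_0$ we have $\beta=-\kappa(1/f)''$, so $\tau_2\beta''+\frac{\tau_4}{24}(1/f)^{(4)}=0$. The terms of order $h^4$ in (10) cancel, and $\sup_S|\tilde f-f|=O(h^6)$ whp. ∎
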